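# Exact solutions of the 3D Gross–Pitaevskii equation with prescribed shape and prescribed vortex motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the controlling potential method from separable solitons to condensates of arbitrary shape that carry moving vortex lines. For any smooth motion of any knot or link, with any charges, we construct a smooth real potential and an exact solution of the Gross–Pitaevskii (GP) equation that vanishes precisely on these lines. The solution has a prescribed density everywhere outside arbitrarily thin tubes around the lines. Alternatively, its phase can be prescribed exactly. We also prove that the tubes cannot be omitted: prescribing the density up to a vortex core can force the phase to vary like $r^{\sqrt2-1}$, where $r$ is the distance to the core.

## I. Introduction

Solitons and quantized vortices are the basic coherent structures of a Bose–Einstein condensate. Both can be acted on by external potentials. Scanned laser beams produce nearly arbitrary time-dependent traps [1], and moving beams have been used to create and displace individual vortices [2]. It is therefore natural to ask which evolutions of a condensate a potential can impose exactly.

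Fedele, Eliasson, Haas, Shukla, Jovanović and De Nicola [3], building on Ref. [4], gave a class of such evolutions in three dimensions. Their solutions are products of Hermite–Gauss modes and a bright soliton, with two freely chosen time-dependent widths. Malomed and Stepanyants [5] studied the stationary inverse problem. The fast-forward method [6,7] allows general shapes: one chooses the density, solves the continuity equation for the phase, and reads off the potential. This works well for positive densities, but the potential may diverge at nodes [8,9]. The known remedies truncate the potential [8] or use a semiclassical construction in one dimension [10], and both are approximate. The recent many-body inversion theorem of Lauritsen, Lewin and Oldenburg [11] also assumes a strictly positive density.

Vortex lines have been studied rigorously in the absence of a potential. Enciso and Peralta-Salas [12] realize any generic reconnection pattern, up to a rescaling and a small deformation, and possibly along with other vortices. Del Pino, Juneman, Musso and Wei [13] construct filaments that approach a given binormal flow as the core size tends to zero. Neither result prescribes the exact vortex positions or the shape of the cloud.

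In this paper we prescribe both, with a smooth potential. The main step is to solve the continuity equation smoothly across a moving vortex line, where the velocity is infinite. For this we use a normal form of Takens type [14]. Averaging near nodal lines was used earlier to study Bohmian trajectories [15], and the geometry of wave functions with regular zeros is developed in Ref. [16].

## II. Theory

We use the dimensionless GP equation
$$
i\psi_t=-\tfrac12\nabla^2\psi+g|\psi|^2\psi+U(t,x)\psi,\qquad \int_{\mathbb R^3}|\psi|^2dx=1, \tag{1}
$$
where $g$ is any real constant. "Smooth" means $C^\infty$. A function is *tempered* if it and each of its space-time derivatives grow at most polynomially in $x$, uniformly on compact time intervals.

Let $\Gamma_t$ be a finite union of disjoint smooth closed curves that move smoothly without crossing. Put $Z=\{(t,x):x\in\Gamma_t\}$. Near a component $\gamma(t,s)$, choose a smooth orthonormal normal frame $e_1,e_2$ and write
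$$
x=\gamma(t,s)+y_1e_1+y_2e_2,\qquad \zeta=y_1+iy_2=re^{i\varphi}.
$$
The vector fields
$$
\partial_{y_1},\qquad \partial_{y_2},\qquad \partial_\parallel=\ell^{-1}(\partial_s-\kappa\,\partial_\varphi) \tag{2}
$$
are orthonormal. Here $\kappa=\partial_se_1\cdot e_2$, and $\ell>0$ is the smooth Jacobian. The symbol $\partial_t$ denotes the derivative at fixed $x$.

The desired evolution is encoded in a *target*. This is a smooth function $\Psi(t,x)$ of unit norm, defined on an open time interval containing $[0,T]$, with the following properties.

- Its zero set is $Z$.
- Each component of $\Gamma_t$ is either *simple* or *round*. Simple means that $\nabla\Psi$ has real rank two on the component. Round, of charge $m\ge1$, means that $\Psi/\zeta^m$ is smooth and nonzero near it. Reversing the frame gives negative charges.
- For large $|x|$, the ratios $\Psi_t/\Psi$ and $\nabla\Psi/\Psi$ are tempered, and $x\cdot\nabla|\Psi|^2\le-c|x|\,|\Psi|^2$ with $c>0$, uniformly on compact time intervals.

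A target need not satisfy any equation of motion. Gaussian and sech tails are allowed.

Targets exist for every $Z$ and all charges. Indeed, the first homology of the complement of $Z$ is freely generated by the meridians. Hence there is a circle-valued function $u$ with any given winding numbers, equal to 1 far away. In a punctured tube, $ue^{-im\varphi}=e^{iks+if}$ with $k$ an integer and $f$ real, and a cutoff removes $f$ near $Z$. Now multiply $u$ by any normalized amplitude that is positive off $Z$, has admissible tails, and equals $r^m$ times a smooth positive function near $Z$.

We write
$$
\rho=|\Psi|^2,\qquad j=\operatorname{Im}(\bar\Psi\nabla\Psi),\qquad v=j/\rho,\qquad \mathcal E=\rho_t+\nabla\cdot j,
$$
and call $\mathcal E$ the *defect*. As in Refs. [6,7], Eq. (1) holds off the zero set when
$$
U=\frac{i\psi_t+\frac12\nabla^2\psi}{\psi}-g|\psi|^2, \tag{3}
$$
and this $U$ is real exactly when the defect of $\psi$ vanishes. At a vortex line no further condition is needed.

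**Lemma 1.** *If a target $\psi$ has zero defect, then (3) extends to a smooth, real, tempered function.*

*Proof.* Near a simple line put $w=\psi$, and near a round line put $w=\zeta$. In both cases $U=N/w$ with $N$ smooth. In the round case this holds because the only term with denominator $\zeta^2$ is $m(m-1)\nabla\zeta\cdot\nabla\zeta/(2\zeta^2)$, and (2) gives $\nabla\zeta\cdot\nabla\zeta=-\kappa^2\zeta^2/\ell^2$.

Use $w_1=\operatorname{Re}w$ and $w_2=\operatorname{Im}w$ as two of the coordinates. Since $U$ is real, $w_2\operatorname{Re}N=w_1\operatorname{Im}N$. Thus $\operatorname{Re}N$ vanishes on $w_1=0$, so $\operatorname{Re}N=w_1V$ with $V$ smooth. Then $\operatorname{Im}N=w_2V$ and $U=V$. Temperedness follows from the tail conditions. ∎

To remove the defect we first change the amplitude. The function $\Psi e^a$, with $a$ real, has defect $e^{2a}[\mathcal E+2\rho(\partial_t+v\cdot\nabla)a]$. This leads to the transport problem
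$$
(\partial_t+v\cdot\nabla)a=-\chi(t)\frac{\mathcal E}{2\rho},\qquad a=0\ \text{ for } t\le t_0, \tag{4}
$$
where $t_0<0$ and $\chi$ is a smooth cutoff, equal to 0 for $t\le t_0$ and to 1 for $t\ge0$. The trajectories of $v$ circle the core with frequency of order $r^{-2}$, so smoothness of $a$ is not evident.

**Lemma 2.** *On a compact time interval the following hold near $Z$.*

*(i) Along a trajectory of $v$, the distance $r$ changes by at most a fixed factor.*

*(ii) The solution of (4), obtained by integration along trajectories, extends smoothly across $Z$.*

The proof is given in Appendix A. We say that a region *moves with $v$* if the normal velocity of its boundary is the normal component of $v$.

**Theorem 1 (prescribed phase).** *Let $\Psi$ be a target. Let $D_t$ be compact regions with smooth boundary that move with $v$ and contain $\Gamma_t$ in their interior. Suppose that $\mathcal E=0$ outside $D_t$. Then there is a smooth real function $a$, vanishing outside $D_t$, such that $\psi=\Psi e^a$ solves (1) on $[0,T]$ with a smooth, real, tempered potential.*

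*Proof.* By Lemma 2(i), the flow of $v$ exists on a neighborhood of $D_t$, off the lines, for the whole time interval. Solve (4) there. Trajectories outside $D_t$ stay outside, so $a=0$ on them and we may extend $a$ by zero. Lemma 2(ii) gives smoothness on $Z$. The defect of $\Psi e^a$ vanishes for $t\ge0$.

It remains to fix the norm. Choose a smooth $\eta$ that is positive in the interior of $D_0$, zero outside, and equal to 1 near $\Gamma_0$. Transport it by $v$. It stays equal to 1 near $Z$ by Lemma 2(i), so it is smooth. Adding $c_0\eta$ to $a$ keeps the defect zero. As $c_0$ ranges over $\mathbb R$, the mass in $D_0$ takes every positive value, so one choice gives unit norm. The norm is then conserved, and Lemma 1 supplies the potential. ∎

To prescribe the density, we confine the defect to thin tubes by changing the phase. Put $L=\rho^{-1}\nabla\cdot(\rho\nabla\,\cdot\,)$.

**Lemma 3.** *Let $\Omega_t$ be the exterior of smoothly moving tubes around $\Gamma_t$, and let $\nu$ be its outward normal. Let $h$ be tempered on $\overline{\Omega}_t$ and $b$ smooth on $\partial\Omega_t$, with $\int_{\Omega_t}\rho h=\int_{\partial\Omega_t}\rho b$. Then the problem $L\theta=h$, $\partial_\nu\theta=b$ has a tempered solution, smooth up to the boundary and unique up to a function of $t$.*

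The proof is given in Appendix B. We can now state the main result.

**Theorem 2 (prescribed density and vortex motion).** *Let $\Psi$ be any target, and let $T,\varepsilon>0$. There are smooth real functions $a,\theta$ and a smooth, real, tempered potential $U$ such that $\psi=\Psi e^{a+i\theta}$ solves (1) on $[0,T]$ and*
$$
|\psi(t,x)|^2=|\Psi(t,x)|^2\quad\text{whenever }\operatorname{dist}(x,\Gamma_t)\ge\varepsilon . \tag{5}
$$
*In particular, the vortex lines of $\psi$ are exactly $\Gamma_t$, with the prescribed charges. Moreover:*

*(a) If $\Psi$ is periodic in time, one may take $T=\infty$.*

*(b) If $\mathcal E=0$ for $t$ near 0, one may take $\psi=\Psi$ for small $t\geq0$.*

*(c) Suppose that $\mathcal E=0$ outside smoothly embedded balls $B_t$ that move with $v$ and contain $\Gamma_t$ in their interior. If (5) is also waived in an arbitrarily thin shell around $B_t$, one may take $\psi=\Psi$ outside that shell.*

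*Proof.* **Step 1: tubes of constant mass.** Fix a small $t_1>0$. In case (b), choose it so that $\mathcal E=0$ for $|t|\le t_1$.

For $|u|\le t_1$, let $G_u$ be the set into which the flow of $v$ carries the tubes $r\le\delta$ between times 0 and $u$. We include the cores and record $G_u$ in the coordinates $(s,y)$. By Lemma 2(i), $G_u$ lies between the tubes of radii $\delta/C$ and $C\delta$.

Choose a smooth $\beta:\mathbb R\to[-t_1,t_1]$ with $\beta(t)=t$ for $|t|\le t_1/2$. At time $t$ set
$$
D_t(\lambda)=\{(s,\lambda y):(s,y)\in G_{\beta(t)}\},\qquad M(t,\lambda)=\int_{D_t(\lambda)}\rho\,dx .
$$
Near $Z$ we have $r\partial_r\rho\ge0$ and $\nabla\cdot(r\partial_r)=2+O(r)$. Hence
$$
\partial_\lambda M=\lambda^{-1}\int_{D_t(\lambda)}\nabla\cdot(\rho\,r\partial_r)\,dx>0 .
$$
Also, $M$ is comparable to $\sum_k(\lambda\delta)^{2m_k+2}$, where the sum is over components and $m_k=1$ for simple lines. Therefore $M(t,\lambda)=M(0,1)$ has a unique solution $\lambda(t)$, which is smooth and bounded independently of $\delta$.

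Put $D_t=D_t(\lambda(t))$. For small $\delta$ these tubes lie within distance $\varepsilon$ of $\Gamma_t$. Their total mass is constant.

**Step 2: the phase outside.** Let $\Omega_t$ be the exterior of $D_t$, and let $V_\nu$ be the normal velocity of its boundary. We solve
$$
L\theta=-\mathcal E/\rho\ \text{ in }\Omega_t,\qquad \partial_\nu\theta=V_\nu-v\cdot\nu\ \text{ on }\partial\Omega_t. \tag{6}
$$
By the divergence theorem, the compatibility condition of Lemma 3 reads
$$
0=\int_{\Omega_t}\rho_t+\int_{\partial\Omega_t}\rho V_\nu=\frac{d}{dt}\int_{\Omega_t}\rho .
$$
This holds by Step 1. Normalize $\theta$ to vanish at one moving boundary point. Extend it smoothly into $D_t$ by a linear extension operator [17], applied at each time in coordinates that fix the boundary.

**Step 3: the amplitude inside.** The function $\Psi e^{i\theta}$ is a target with velocity $v+\nabla\theta$. By (6), its defect vanishes outside $D_t$, and $D_t$ moves with its velocity. Theorem 1 now gives $a$ and $U$.

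For (a), periodicity makes the constants in Step 1 independent of $t$. Once the coordinates and cutoffs are fixed, the constructions on different bounded intervals agree by uniqueness.

For (b), the mass in $G_t$ is conserved for $|t|\le t_1/2$, so $\lambda=1$ and the data in (6) vanish. Hence $\theta=0$ for these times. Taking $t_0=-t_1/4$ in (4) gives $a=0$ for $t\le t_1/2$, and no normalization is needed.

For (c), take $\Omega_t=B_t\setminus D_t$. Its mass is constant because the mass outside $B_t$ is conserved. Now (6) is a classical Neumann problem on a bounded connected domain. Let $B'_t$ be a slightly larger ball that also moves with $v$. Extend $\theta$ into the tubes, and into the shell $B'_t\setminus B_t$ so that it vanishes near $\partial B_t'$ and beyond. Apply Theorem 1 to the union of the tubes and the closed shell. ∎

The tubes carry mass $O(\varepsilon^4)$, so (5) implies $\int\big||\psi|^2-\rho\big|\,dx=O(\varepsilon^4)$.

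The potential and the initial state determine $\psi$ among smooth rapidly decaying solutions. Indeed, let $\tilde\psi$ be another such solution in the same potential, and put $w=\tilde\psi-\psi$. Then
$$
\frac{d}{dt}\|w\|_2^2=2g\int(|\tilde\psi|^2-|\psi|^2)\operatorname{Im}(\bar w\psi)\,dx\le2|g|\,\|\psi\|_\infty(\|\psi\|_\infty+\|\tilde\psi\|_\infty)\,\|w\|_2^2 ,
$$
and Gronwall's inequality applies.

Finally, Theorem 2 is false with $\varepsilon=0$, for every vortex motion.

**Theorem 3 (the tubes are necessary).** *Let $\Psi$ be a target with at least one round component. There is a smooth real function $h(x)$, supported arbitrarily close to that component of $\Gamma_0$, with the following property. Consider the targets*
$$
\Psi_\mu=c_\mu(t)\,\Psi\,e^{\mu th/2},\qquad \mu\in\mathbb R,
$$
*where $c_\mu>0$ fixes the norm. For at most one value of $\mu$ does Eq. (1), with any real potential, have a smooth solution near $t=0$ with finite kinetic energy, density $|\Psi_\mu|^2$ everywhere, and the winding numbers of $\Psi$.*

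The proof is given in Appendix C. The obstruction is a phase that varies like $r^\alpha\cos\varphi$, where
$$
\alpha=\sqrt{m^2+1}-m\in(0,1). \tag{7}
$$
Such exponents are known from the regularity theory of elliptic equations that degenerate on a submanifold [18].

## III. Analytical examples

We first insert a moving knot into a pulsating soliton. For arbitrary smooth positive widths $\sigma_k(t)$, the function
$$
\Psi_0=\frac{\operatorname{sech}(x_3/\sigma_3)}{\sqrt{4\pi\sigma_1\sigma_2\sigma_3}}
\exp\left[-\frac{x_1^2}{4\sigma_1^2}-\frac{x_2^2}{4\sigma_2^2}+i\sum_{k=1}^3\frac{\dot\sigma_k}{2\sigma_k}x_k^2\right]
$$
is a target with zero defect. For $\sigma_3=8\pi\sigma_1\sigma_2$ it is the ground-state soliton of Ref. [3], up to a phase depending only on time. The ellipsoids $\sum_k x_k^2/\sigma_k^2\le\text{const}$ move with its velocity.

The function
$$
P=\left(\frac{|x|^2-1+2ix_3}{|x|^2+1}\right)^2-\left(\frac{2(x_1+ix_2)}{|x|^2+1}\right)^3
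$$
vanishes simply on a trefoil knot $K$ [19] and tends to 1 at infinity. Cutting off $P-1$ far away makes $P$ equal to 1 there without creating new zeros. Let $\Phi_t$ be any smooth family of diffeomorphisms of $\mathbb R^3$. Take the target $\Psi_0(t,x)P(\Phi_t^{-1}x)$, normalized by a positive factor that equals 1 outside a bounded set.

Theorem 2(c) gives an exact pulsating soliton whose only vortex is the knot $\Phi_t(K)$. Outside a large ellipsoid, the solution and the potential are those of the vortex-free soliton. Theorem 1 gives another exact solution, in which the whole phase of this target is retained.

For a circular ring, a solution near the core can be written in closed form. Let $(R,z)$ be cylindrical coordinates, and let $q(t)$ be any smooth path of the ring in the half-plane $R>0$. Put $y=(R,z)-q(t)$ and $\zeta=y_1+iy_2$. The substitution $\psi=R^{-1/2}\phi$ turns $\nabla^2$ into $\partial_R^2+\partial_z^2+1/(4R^2)$. It follows that
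$$
\psi=A\,R^{-1/2}\zeta^m e^{i\dot q\cdot y},\qquad
U=\frac1{8R^2}-\ddot q\cdot y+\frac{|\dot q|^2}{2}-\frac{g|A|^2r^{2m}}{R}
$$
satisfy the differential equation in (1) for $R>0$, with any constant $A$.

This potential is smooth on the ring for every path and every charge, as Lemma 1 predicts. The example also displays the obstruction in Theorem 3. Here $R|\psi|^2=|A|^2r^{2m}$, so $r^\alpha\cos\varphi$ solves $L\theta=0$ exactly off the core.

## IV. Summary and conclusions

A smooth real potential can impose any smooth motion of knotted or linked vortex lines, with any charges. At the same time it can impose any admissible density outside arbitrarily thin tubes. This holds for both signs of the interaction and for every atom number. The two free widths of Ref. [3] are thus replaced by a free function of space and time and a free moving link. Theorem 3 shows that some freedom in the density must be retained.

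The results have four limitations. The vortex lines must be closed and may not reconnect, appear or disappear. Nodal surfaces, such as the planes in the excited states of Ref. [3], are not treated. We give no bound, uniform as $\varepsilon\to0$, on the potential or on the pointwise density inside the tubes. We also make no claim about stability over long times.

## Appendix A: Details of the solution near a vortex line

We prove Lemma 2. A smooth function or vector field is *flat* if it vanishes to infinite order on $Z$.

**Reduction.** Multiply (4) by $\rho$ near a simple line, and by $r^2$ near a round line. We claim that the result has the form $Xa=F$, where $X$ and $F$ are smooth and
$$
X=\omega(t,s)\,\partial_\varphi+O(r^2),\qquad \omega\ne0,\qquad Xt\ge c\,r^2,\qquad F|_Z=0. \tag{A1}
$$

For a simple line, $X=\rho\,\partial_t+j\cdot\nabla$ and $F=-\chi\mathcal E/2$. Writing $\Psi=\Psi_1y_1+\Psi_2y_2+O(r^2)$ gives $\omega=\operatorname{Im}(\bar\Psi_1\Psi_2)\neq0$. The defect $\mathcal E=2\operatorname{Re}(\bar\Psi\Psi_t)+\operatorname{Im}(\bar\Psi\nabla^2\Psi)$ vanishes on $Z$.

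For a round line, (2) shows that $v-mr^{-2}\partial_\varphi$ is smooth. Hence $X=m\partial_\varphi+r^2S$ with $S$ a smooth field and $St=1$. Since $\ln\rho=m\ln r^2+f$ with $f$ smooth,
$$
r^2\mathcal E/\rho=X\ln\rho+r^2\nabla\cdot v=mS(r^2)+Xf+m\,\partial_\varphi\ln\ell+r^2\cdot(\text{smooth}).
$$
This is smooth and vanishes on $Z$, which proves (A1). We now divide $X$ and $F$ by $\omega$.

**Normal form.** Give $y_i$ degree 1 and $\partial_{y_i}$ degree $-1$. Give degree 0 to functions of $(t,s)$ and to coordinate derivatives in these variables. The Taylor series of $X$ in $y$ is then $\partial_\varphi+X_1+X_2+\cdots$, where $X_k$ has degree $k$ and $X_1$ has only $y$-components.

By Fourier expansion in $\varphi$, every field of degree $k$ is its rotational average plus $[\partial_\varphi,W]$ for some field $W$ of degree $k$. The time-one map of $\pm W$ removes this bracket from $X_k$ and otherwise changes only terms of higher degree. We do this successively for $k=1,2,\dots$. Borel's lemma realizes the resulting formal transformation by smooth coordinates
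$$
(\tau,\sigma,y')=(t,s,y)+O(r^2).
$$
From now on $r,\varphi$ are the polar coordinates of $y'$. A second use of Borel's lemma gives
$$
X=X^0+\text{flat},\qquad X^0=\Lambda\partial_\varphi+r^2\mathcal R,\qquad
\mathcal R=A_0\partial_\tau+A_1\partial_\sigma+A_2\,r\partial_r , \tag{A2}
$$
where $\Lambda$ and the $A_i$ are smooth functions of $(\tau,\sigma,r^2)$, and $\Lambda=1$ on $Z$.

The coefficient $A_0$ does not vanish on $Z$. Indeed, $X\tau=Xt+\partial_\varphi p+O(r^3)$, where $p$ is the quadratic part of $\tau-t$. Averaging over $\varphi$ shows that $A_0r^2$ equals the average of $Xt$ up to $O(r^3)$. So $A_0$ is nonzero and has the sign of $Xt$.

**Proof of (i).** Let $\mathcal A$ be the algebra of sums of a smooth function of $(\tau,\sigma,r^2)$ and a flat function. Define
$$
V_0=\partial_\tau,\qquad V_1=\partial_\sigma,\qquad V_2=r\partial_r,\qquad V_3=r^{-2}\partial_\varphi .
$$
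Off $Z$, the field $Y=X/(X\tau)$ has the same trajectories as $\partial_t+v\cdot\nabla$, with the same orientation. By (A2),
$$
Y=V_0+c_1V_1+c_2V_2+c_3V_3,\qquad c_i\in\mathcal A. \tag{A3}
$$
Thus $d\ln r/d\tau=c_2$ is bounded. Since $\tau-t=O(r^2)$, and the old and new radii are comparable, (i) follows.

**An approximate solution.** Near $Z$, the function $F$ vanishes for $\tau\le\tau_0$, where $\tau_0$ is slightly less than $t_0$. Let $\bar F$ be its rotational average. This is a smooth function of $(\tau,\sigma,r^2)$ that vanishes on $Z$, so $\bar F/r^2$ is smooth.

The field $\mathcal R$ is smooth, rotation invariant, tangent to $Z$, and transverse to the levels of $\tau$. Hence $\mathcal Ra_0=\bar F/r^2$ has a smooth invariant solution that vanishes for $\tau\le\tau_0$. It satisfies $X^0a_0=\bar F$.

On smooth functions of zero average, $\partial_\varphi$ has the inverse
$$
f\mapsto\frac1{2\pi}\int_0^{2\pi}\vartheta\,f(e^{i\vartheta}y')\,d\vartheta ,
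$$
where $y'$ is regarded as a complex number. This inverse preserves smoothness, zero average and the order of vanishing on $Z$. So does $\mathcal R$. Define
$$
a_1=\partial_\varphi^{-1}\frac{F-\bar F}{\Lambda},\qquad a_{k+1}=-\partial_\varphi^{-1}\frac{r^2\mathcal Ra_k}{\Lambda}\quad(k\ge1).
$$
Then $a_k=O(r^{2k-1})$ for $k\geq1$, and $X^0(a_0+\dots+a_n)=F+r^2\mathcal Ra_n$. A Borel sum $\hat a$ of this series is smooth, vanishes for $\tau\le\tau_0$, and makes $F-X\hat a$ flat.

**Proof of (ii).** Off $Z$, the difference $w=a-\hat a$ vanishes for $\tau\le\tau_0$ and satisfies
$$
Yw=H,\qquad H=\frac{F-X\hat a}{X\tau},
$$
where $H$ is flat.

Each $V_i$ preserves $\mathcal A$ and preserves flatness. The only nonzero bracket among these fields is $[V_2,V_3]=-2V_3$. By (A3), each $[Y,V_i]$ is therefore a combination of the $V_k$ with coefficients in $\mathcal A$.

Let $w_n$ be the vector of all products of at most $n$ of the $V_i$ applied to $w$. Repeated commutation gives
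$$
Yw_n=M_nw_n+H_n,
$$
with $M_n$ bounded and $H_n$ flat. Gronwall's inequality along trajectories, together with (i), yields $w_n=O(r^N)$ for all $n$ and $N$.

Every Cartesian derivative is a combination of products of the $V_i$, with coefficients bounded by a power of $1/r$. Hence all derivatives of $w$ tend to zero at $Z$. Thus $w$ extends smoothly, and so does $a=\hat a+w$. ∎

## Appendix B: Details of the exterior phase

We prove Lemma 3, using the maximum principle and elliptic estimates in their standard forms [20]. On a compact time interval, a compactly supported isotopy maps $\Omega_t$ to a fixed connected domain $\Omega$. The operator $L$ is unchanged for large $|x|$, and the boundary condition becomes a smooth oblique one. We impose $\theta(x_0)=0$ at a fixed point $x_0$, and put $\|h\|_k=\sup(1+|x|)^{-k}|h|$.

**A priori bound.** We claim that every polynomially bounded solution satisfies
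$$
\|\theta\|_{k+1}\le C_k\left(\|h\|_k+\|b\|_{C^1}\right) \tag{B1}
$$
uniformly in $t$. We claim the same bound for solutions on $\Omega\cap\{|x|<R\}$ with zero normal derivative on $|x|=R$, uniformly for large $R$.

The tail condition gives a radius $R_1$ beyond which
$$
L|x|^{k+1}\le-\tfrac c2|x|^k,\qquad Le^{c|x|/2}<0 .
$$
Let $M$ be the maximum of $|\theta|$ on the part of $\overline\Omega$ with $|x|\le R_1$. Compare $\pm\theta$ with $M+C\|h\|_k|x|^{k+1}+\delta e^{c|x|/2}$ and let $\delta\to0$. This yields
$$
|\theta|\le M+C\|h\|_k|x|^{k+1}. \tag{B2}
$$
The comparison also works on the truncated domain, because the barrier has positive outward derivative on $|x|=R$.

Suppose that $M$ were not bounded by a multiple of the data. There would then be a sequence of solutions with $M=1$ and data tending to zero, with $R\to\infty$ in the truncated case. By (B2) and local estimates up to the boundary, a subsequence converges to a solution of the homogeneous problem on $\Omega$. This limit satisfies $|\theta|\le1$ and attains that bound. The strong maximum principle and Hopf's lemma make it constant, contradicting $\theta(x_0)=0$. This proves (B1), and with it uniqueness.

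**Existence.** On the truncated domain, subtract from $h$ the constant that makes the Neumann problem solvable. This constant tends to zero as $R\to\infty$, by the compatibility condition and the exponential decay of $\rho$. By (B1), a subsequence of the solutions converges to a solution on $\Omega$. Schauder estimates, on balls whose radius is a negative power of $|x|$, give polynomial bounds on all spatial derivatives.

**Dependence on time.** A difference quotient of $\theta$ in $t$ solves a problem of the same type. Its data involve $\theta$ and difference quotients of $h$, $b$ and the coefficients, so they are polynomially bounded. By (B1), with a larger $k$, and the Schauder estimates, $\theta$ is Lipschitz in $t$ in polynomially weighted norms. Applying the same estimates to the difference of two quotients shows that the quotients converge. Repeating the argument gives all time derivatives, with polynomial bounds. ∎

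## Appendix C: Details of the obstruction at the core

We prove Theorem 3. All quantities are evaluated at $t=0$.

**A singular phase.** Near the round component, $\rho/r^{2m}$ is smooth and positive. Let $f(s,\varphi)$ be a trigonometric polynomial in $\varphi$, smooth in $s$. By (2), there is an asymptotic expansion
$$
L(r^\beta f)\sim r^{\beta-2}\left[\beta(\beta+2m)+\partial_\varphi^2\right]f+\sum_{n\ge1}r^{\beta-2+n}f_n,
$$
where each $f_n$ is of the same type as $f$.

The exponent (7) satisfies $\alpha(\alpha+2m)=1$, so the leading term vanishes for $r^\alpha\cos\varphi$. For $\beta=\alpha+k$ with $k\ge1$,
$$
\beta(\beta+2m)=1+k^2+2k\sqrt{m^2+1}
$$
is irrational. The operator in square brackets is then invertible on trigonometric polynomials, so the higher terms can be cancelled recursively.

Borel summation and a cutoff produce a real function $\theta_*$, supported in a thin tube and smooth off the core, such that
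$$
\theta_*=r^\alpha\cos\varphi+O(r^{\alpha+1})
$$
and $h=-L\theta_*$ is smooth and flat on the core. We have $\int\rho|\nabla\theta_*|^2<\infty$. The flux of $\rho\nabla\theta_*$ through a tube of radius $r$ tends to zero with $r$, so $\int\rho h=0$. Consequently $\Psi_\mu=\Psi$ and $\partial_t|\Psi_\mu|^2=\rho_t+\mu\rho h$ at $t=0$.

**Comparison of two solutions.** Suppose that $\psi_1$ and $\psi_2$ realize two values $\mu_1\ne\mu_2$. They have the same modulus and the same winding numbers. Hence $\psi_2=\psi_1e^{i\vartheta}$ off $\Gamma_0$, with $\vartheta$ real and single valued. Their finite kinetic energies give $\int\rho|\nabla\vartheta|^2<\infty$. Subtracting the two continuity equations shows that
$$
u=\vartheta-(\mu_2-\mu_1)\theta_*
$$
satisfies $\nabla\cdot(\rho\nabla u)=0$ off $\Gamma_0$.

Let $\xi$ be a cutoff that removes the tubes $r<\delta$ and the region $|x|>1/\delta$. It can be chosen with $\int\rho|\nabla\xi|^2=O(\delta^2)$. Testing the equation with $\xi\arctan u$ gives
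$$
\int\xi\rho\,\frac{|\nabla u|^2}{1+u^2}=-\int\rho\,\arctan(u)\,\nabla u\cdot\nabla\xi=O(\delta).
$$
Thus $u$ is constant. The oscillation of $\vartheta$ on a meridian circle of radius $r$ is therefore asymptotic to $2|\mu_2-\mu_1|r^\alpha$.

On the other hand, consider the leading Taylor polynomial $p$ of either $\psi_i$ in a normal plane. It is homogeneous of degree $m$, and $p\bar p$ is a positive multiple of $\zeta^m\bar\zeta^m$. By unique factorization, $p$ is a multiple of $\zeta^k\bar\zeta^{m-k}$. Its winding number is $m$, so $k=m$.

It follows that $\psi_2/\psi_1$ is constant up to $O(r)$ on the meridian circle, so the oscillation of $\vartheta$ there is $O(r)$. Since $\alpha<1$, this is a contradiction. ∎

## References

1. K. Henderson, C. Ryu, C. MacCormick and M. G. Boshier, *Experimental demonstration of painting arbitrary and dynamic potentials for Bose–Einstein condensates*, arXiv:0902.2171.
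2. E. C. Samson, K. E. Wilson, Z. L. Newman and B. P. Anderson, *Deterministic creation, pinning, and manipulation of quantized vortices in a Bose–Einstein condensate*, arXiv:1508.05110.
3. R. Fedele, B. Eliasson, F. Haas, P. K. Shukla, D. Jovanović and S. De Nicola, *Soliton solutions of 3D Gross–Pitaevskii equation by a potential control method*, arXiv:0907.1595.
4. R. Fedele, D. Jovanović, S. De Nicola, B. Eliasson and P. K. Shukla, *Some mathematical aspects in determining the 3D controlled solutions of the Gross–Pitaevskii equation*, arXiv:0907.1240.
5. B. A. Malomed and Yu. A. Stepanyants, *The inverse problem for the Gross–Pitaevskii equation*, arXiv:1003.2701.
6. S. Masuda and K. Nakamura, *Fast-forward of adiabatic dynamics in quantum mechanics*, arXiv:0910.0301.
7. E. Torrontegui, S. Martínez-Garaot, A. Ruschhaupt and J. G. Muga, *Shortcuts to adiabaticity: fast-forward approach*, arXiv:1204.3594.
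8. S. Martínez-Garaot, M. Palmero, J. G. Muga and D. Guéry-Odelin, *Fast driving between arbitrary states of a quantum particle by trap deformation*, arXiv:1609.01887.
9. D. Guéry-Odelin et al., *Shortcuts to adiabaticity: concepts, methods, and applications*, Rev. Mod. Phys. **91**, 045001 (2019).
10. A. Patra and C. Jarzynski, *Semiclassical fast-forward shortcuts to adiabaticity*, arXiv:2101.05901.
11. A. B. Lauritsen, M. Lewin and J. Oldenburg, *The inverse problem of time-dependent density functional theory on the torus*, arXiv:2609.08984.
12. A. Enciso and D. Peralta-Salas, *Approximation theorems for the Schrödinger equation and quantum vortex reconnection*, arXiv:1905.02467.
13. M. del Pino, R. Juneman, M. Musso and J. Wei, *On the vortex filament conjecture for the Gross–Pitaevskii equation*, arXiv:2609.13078.
14. F. Takens, *Singularities of vector fields*, Publ. Math. IHÉS **43**, 47 (1974).
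15. C. Efthymiopoulos, C. Kalapotharakos and G. Contopoulos, arXiv:0709.2038; A. C. Tzemos, C. Efthymiopoulos and G. Contopoulos, arXiv:1803.08613.
16. B. Khesin and K. Modin, *Madelung hydrodynamics and Poisson geometry of wave functions*, arXiv:2607.01024.
17. R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. **15**, 625 (1964).
18. G. Cora, G. Fioravanti and S. Vita, *Schauder estimates for elliptic equations degenerating on lower dimensional manifolds*, arXiv:2501.19033.
19. J. Milnor, *Singular Points of Complex Hypersurfaces* (Princeton University Press, 1968).
20. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).
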